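\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\title{A short proof of the Pham--Shen theorem\\ on the distance problem of Erd\H{o}s and Davies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points in the plane span no isosceles triangle, degenerate
or not. Pham and Shen proved that the set of distances seen from any one of
the points differs, on average, in a positive proportion of its elements
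from the sets seen from the others. In particular, there are at least
$(1+c)n$ distinct distances when $n$ is large. We give a short proof whose
only nonelementary input is the Guth--Katz bound for intersections of lines
in space. It needs neither Roth's theorem, nor incidence bounds for curves,
nor a stability theorem for regular polygons.
\end{abstract}

\tableofcontents

\section{Introduction}

How few distances can $n$ points in the plane determine if every three of
them determine three different distances? This question of Erd\H{o}s and
Davies~\cite[p.~136]{Erdos1973} is Problem~657 in~\cite{Bloom}, and the
minimum is denoted by $D(n,3,3)$. A single point already sees $n-1$
different distances. Erd\H{o}s~\cite[p.~149]{Erdos1986} conjectured that
$D(n,3,3)/n\to\infty$, and noted that Behrend's sets~\cite{Behrend} bound
this ratio by $\exp(O(\sqrt{\log n}))$. Superlinear growth is known for
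collinear sets~\cite{Dumitrescu}, but the conjecture is open in the plane.

Pham and Shen~\cite{PhamShen} recently obtained the first improvement of
the trivial bound by a constant factor. Their proof uses the Guth--Katz
theorem~\cite{GuthKatz} together with three further results. The first is
the stability theorem for regular polygons of Pham, Tran, and
Shen~\cite{PhamTranShen}. The second bounds the number of isometries with
many matches, and rests on Roth's theorem~\cite{Roth}. The third is an
energy estimate for points on conics, and rests on the second, on the
Pach--Sharir theorem~\cite{PachSharir}, and on work of Pach and
de Zeeuw~\cite{PdZ}. In this paper, we prove their main theorem without
these three results.

We keep the notation of~\cite{PhamShen}. A finite planar set $P$ is
\emph{proper} if none of its points is equidistant from two other points
of $P$. For a proper set with $n$ points and $p,q\in P$, put
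\[
 A_p=\{|p-x|^2:x\in P\setminus\{p\}\},\qquad d_P(p,q)=|A_p\setminus A_q|,
\]
\[
 \overline d_P(p)=\frac1n\sum_{q\in P}d_P(p,q),\qquad
 d_{\max}(P)=\max_{p,q\in P}d_P(p,q).
\]
All the sets $A_p$ have $n-1$ elements, so $d_P$ is a pseudometric. Let
$D(P)$ be the number of positive distances in $P$, and let $E(P)$ be the
number of quadruples $(p,x,q,y)\in P^4$ with $|p-x|=|q-y|>0$. We identify
the plane with $\C$ and write $S^1$ for the unit circle. An isometry is
\emph{direct} if it preserves orientation, and \emph{opposite} otherwise.

\begin{theorem}[Pham and Shen~{\cite[Theorem~1.1]{PhamShen}}]\label{th:gap}
For some absolute constants $\eta>0$ and $n_0$, the following holds. If $P$
is a proper set of $n\ge n_0$ points and $p\in P$, then
\[
 \overline d_P(p)\ge\eta n,\qquad D(P)\ge n-1+\eta n,\qquad
 E(P)\le(1-\eta)n^3.
\]
\end{theorem}

\begin{corollary}[Pham and Shen]\label{cor:gap}
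Let $c=\eta/2$ and let $n$ be large. Then $D(n,3,3)\ge(1+c)n$. Moreover,
for each point $p$ of a proper $n$-point set, at least $cn$ points $q$ of
the set satisfy $|A_p\setminus A_q|\ge cn$.
\end{corollary}

Our proof rests on three propositions. Proposition~\ref{prop:circle} shows
that a counterexample lies near a circle and has no clusters.
Proposition~\ref{prop:half} then produces isometries for which about one
half of the triples in a large subset have a certain property.
Proposition~\ref{prop:third} shows that properness limits this proportion
to one third. The main change is in the use of the Guth--Katz theorem.
In~\cite{PhamShen}, planes and reguli containing many lines have to be
excluded before that theorem is applied. We keep them, and they supply our
isometries. We do not recover the subcubic energy bounds for annuli and
conics in~\cite{PhamShen}, which are of separate interest.

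Several steps come from earlier work. From~\cite{PhamShen} we take the
initial deletion of points, the grouping of lines by angle, and the
treatment of points on three or more lines. The passage from distances to
lines is due to Elekes and Sharir~\cite{ElekesSharir} and Guth and
Katz~\cite{GuthKatz}. Proposition~\ref{prop:circle} is a weak form of the
main result of~\cite{PhamTranShen}, which builds on Kirchheim and
Preiss~\cite{KirchheimPreiss}. Our proof of it shares with~\cite{PhamTranShen}
the second-moment identity and the comparison of distances at the scale of
a cluster, but one extremal point replaces the two rescalings used there.
For related results, see Bolker and Roth~\cite{BolkerRoth} on conics and
bipartite frameworks, Raz and Solymosi~\cite{RazSolymosi} on deriving
rigidity from the Guth--Katz theorem, and Mansfield and
Passant~\cite{MansfieldPassant} on circles in sets with many congruent
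triangles.

\paragraph{Organization.}
The three propositions are stated in Section~\ref{sec:main}, where they are
combined to give Theorem~\ref{th:gap}. They are proved in
Subsections~\ref{sec:circle}, \ref{sec:half}, and~\ref{sec:third}.
Section~\ref{sec:question} records an open question.

\section{Proof of Theorem~\ref{th:gap} from three propositions}\label{sec:main}

Each proposition concerns a sequence of proper sets $P$ with
$n=|P|\to\infty$. We omit the index and freely discard finitely many terms.
Estimates written with $o(\cdot)$ hold along the sequence, uniformly in the
points, disks, and lines involved.

\begin{proposition}\label{prop:circle}
Suppose that $d_{\max}(P)=o(n)$, that $P$ has centroid $0$, and that
$\max_{p\in P}|p|=1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $0<h=o(1)$ such that $1-h\le|p|\le1$ for all $p\in P$.
\item If $\varepsilon=o(1)$, then every disk of radius $\varepsilon$
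contains $o(n)$ points of $P$.
\end{enumerate}
\end{proposition}

We need two definitions. Call a sequence of subsets $T\subset P$
\emph{pure} if $|T|\ge cn$ for a fixed $c>0$ and there is $M=o(n)$ with the
following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item No line contains more than $M$ points of $T$.
\item A polynomial on $\R^2$ of degree at most two with more than $M$ zeros
in $T$ vanishes on all of $T$.
\end{enumerate}

A \emph{system of isometries} on $T$ assigns to each $(p,q)\in T^2$ a direct
isometry $g_{pq}$ and an opposite isometry $f_{pq}$, both sending $p$ to
$q$. A triple $(p,x,q)\in T^3$ is \emph{good} for the system if
\[
 g_{pq}(x)=f_{xq}(p)\in P.
\]
The model case is $T\subset S^1$, with the rotations $g_{pq}(z)=qz/p$ and
the reflections $f_{pq}(z)=pq\bar z$. There a triple is good exactly when
$qx/p\in P$.

\begin{proposition}\label{prop:half}
Let $P$ be as in Proposition~\ref{prop:circle}, and let $T\subset P$ be
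pure. Some system of isometries on $T$ has at least $(\frac12-o(1))|T|^3$
good triples.
\end{proposition}

\begin{proposition}\label{prop:third}
Let $T\subset P$ be pure. Every system of isometries on $T$ has at most
$(\frac13+o(1))|T|^3$ good triples.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
The first inequality implies the other two, because
\[
 D(P)\ge\max_q|A_p\cup A_q|\ge n-1+\overline d_P(p),\qquad
 E(P)=\sum_{p,q}|A_p\cap A_q|=n^2(n-1)-n\sum_p\overline d_P(p).
\]
If the first inequality fails for all $\eta$ and $n_0$, there is a sequence
of proper sets with $n\to\infty$ and points $p_0\in P$ such that
$\overline d_P(p_0)\le\varepsilon^2n$, where $0<\varepsilon=o(1)$. Delete
the points $q$ with $d_P(p_0,q)>\varepsilon n$. There are at most
$\varepsilon n$ of them. Any two remaining points had
$d_P(p,q)\le2\varepsilon n$, and each deletion raises this quantity by at
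most one. After renaming the remaining set and applying a similarity, we
may therefore assume the hypotheses of Proposition~\ref{prop:circle}.

We next find a pure subset. Start with $T=P$. Suppose that, along a
subsequence, a polynomial of degree at most two vanishes on a fixed
positive proportion of $T$ but not on all of $T$. Pass to this subsequence
and replace $T$ by the set of zeros in $T$. Each replacement enlarges the
vector space of polynomials of degree at most two that vanish on $T$, so
there are at most six replacements. The final $T$ has size at least $cn$
for a fixed $c>0$ and satisfies (P2) with some $M=o(n)$.
A line meets the annulus of Proposition~\ref{prop:circle}(i) in at most two
segments of length $O(\sqrt h)$. By part~(ii), it contains $o(n)$ points of
$P$, so (P1) also holds after enlarging $M$.

Propositions~\ref{prop:half} and~\ref{prop:third} now contradict each other.
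\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The first claim holds once $n\ge\max\{n_0,1/c\}$. If exactly $N$ points $q$
satisfy $d_P(p,q)\ge cn$, then $2cn^2\le\sum_qd_P(p,q)\le Nn+cn^2$, which
gives the second.
\end{proof}

\section{Proofs of the three propositions}

\subsection{Approximation by a circle}\label{sec:circle}

Let $P$ be as in Proposition~\ref{prop:circle}, and put
$\delta=d_{\max}(P)/n=o(1)$. For $p,q\in P$, define
\[
 m_p(r)=\frac1n\bigl|\{x\in P:|x-p|\le r\}\bigr|,\qquad
 W(p,q)=\int_0^2|m_p(r)-m_q(r)|\,dr.
\]
Since $nm_p(r)=1+|A_p\cap[0,r^2]|$, we have $|m_p(r)-m_q(r)|\le\delta$ for
all $r\ge0$. If $\varphi$ is $K$-Lipschitz on $[0,2]$, then the average of
$\varphi(|p-x|)$ over $x\in P$ is $\varphi(2)-\int_0^2\varphi'm_p$. Hence
\begin{equation}\label{eq:lipschitz}
 \Bigl|\sum_{x\in P}\bigl(\varphi(|p-x|)-\varphi(|q-x|)\bigr)\Bigr|
 \le Kn\,W(p,q).
\end{equation}
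Taking $\varphi(r)=r^2$ and using that the centroid is $0$, we get
\begin{equation}\label{eq:radial}
 \bigl||p|^2-|q|^2\bigr|\le4W(p,q).
\end{equation}
Inside a cluster, $W(p,q)$ is much smaller than $|p-q|$, as the next lemma
shows.

\begin{lemma}\label{lem:cover}
Fix $c>0$, and suppose that $m_p(\lambda)\ge c$ for some $p\in P$ and
$\lambda>0$. Then $P$ is covered by at most $2/c$ closed disks of radius
$2\lambda$, one of them centered at $p$. Moreover,
$W(p,q)\le12\delta\lambda/c$ for every $q\in P$ with $|p-q|\le\lambda$.
\end{lemma}

\begin{proof}
Take a maximal set $Z\subset P$ that contains $p$ and has all mutual
distances greater than $2\lambda$. The disks of radius $\lambda$ about its
points are disjoint, and each contains at least $(c-\delta)n\ge cn/2$
points of $P$. Thus $|Z|\le2/c$, and the disks of radius $2\lambda$ cover
$P$ by maximality.

If $m_p(r)\ne m_q(r)$, then $r$ lies between $|p-x|$ and $|q-x|$ for some
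$x\in P$. It is therefore within $3\lambda$ of $|p-z|$ for some $z\in Z$.
Such values of $r$ have total length at most $12\lambda/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Part~(i) follows from~\eqref{eq:radial}, since $W(p,q)\le2\delta$.

Suppose that (ii) fails. Along a subsequence, $m_{p_0}(\varepsilon)\ge c$
for some $p_0\in P$, some $0<\varepsilon=o(1)$, and a fixed $c>0$. Cover $P$
as in Lemma~\ref{lem:cover}, and pass to a subsequence along which the
number of disks is constant and their centers converge. After a rotation,
$p_0\to1$. Let $X$ consist of the points of $P$ in the disks whose centers
tend to $1$. Then $|X|\ge cn$, all points of $X$ equal $1+o(1)$, and $X$ is
at distance at least $\rho$ from $P\setminus X$ for a fixed $\rho>0$.

Let $p$ be a point of $X$ with least imaginary part. Choose $q\in X$ so
that exactly $\lceil|X|/4\rceil$ points of $X$ are strictly closer to $p$
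than $q$ is, and put $\lambda=|p-q|$. Consider any $x\in X$ with
$|x-p|\ge\lambda$. We have $m_p(|x-p|)\ge c/4$, so Lemma~\ref{lem:cover}
gives $W(p,x)=o(|x-p|)$. Also,
\[
 |x|^2-|p|^2=\operatorname{Re}\bigl((x-p)\overline{(x+p)}\bigr)
 =2\operatorname{Re}(x-p)+o(|x-p|).
\]
By~\eqref{eq:radial}, it follows that $\operatorname{Re}(x-p)=o(|x-p|)$.
As $\operatorname{Im}(x-p)\ge0$, we obtain
\[
 \frac{x-p}{|x-p|}=i+o(1).
\]
This applies in particular to $x=q$. Hence $q$ is within $o(\lambda)$ of
the point at distance $\lambda$ from $p$ on the segment $px$, and so
$|p-x|-|q-x|\ge(1-o(1))\lambda$.

For the other $\lceil|X|/4\rceil$ points $x\in X$, this difference is at
least $-\lambda$. Altogether,
\[
 \sum_{x\in X}\bigl(|p-x|-|q-x|\bigr)\ge\bigl(\tfrac12-o(1)\bigr)|X|\lambda.
\]
The left side is the sum in~\eqref{eq:lipschitz} for
$\varphi(r)=\min\{r,\rho\}$. It is thus at most $nW(p,q)=o(n\lambda)$,
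a contradiction.
\end{proof}

\subsection{Isometries from intersecting lines}\label{sec:half}

A \emph{regulus} is a doubly ruled quadric surface in $\R^3$ that contains
no plane. Its lines form two rulings. Distinct lines of one ruling are
skew, and lines of different rulings are coplanar. We use the theorem of
Guth and Katz~\cite[Theorem~2.10]{GuthKatz} in the following form;
see~\cite[Theorem~3.4]{CPS}.

\begin{theorem}\label{th:GK}
If a set of $L$ lines in $\R^3$ has at most $B$ members in any plane or
regulus, then $O(L^{3/2}+BL)$ points lie on two or more of the lines.
\end{theorem}

The following consequence is standard; compare~\cite[Section~2]{Guth}.

\begin{lemma}\label{lem:parts}
Every set of $L$ lines in $\R^3$ has disjoint subsets, called \emph{parts},
each lying in a plane or a regulus, such that the pairs of lines not in a
common part have only $O(L^{3/2})$ intersection points.
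\end{lemma}

\begin{proof}
While a plane or regulus contains more than $\sqrt L$ remaining lines,
remove all these lines and declare them a part. There are at most $\sqrt L$
steps. A line that survives a step meets the surface of that step in at
most two points, which accounts for at most $2L^{3/2}$ points in all.
Theorem~\ref{th:GK} applies to the lines left at the end.
\end{proof}

For the rest of this subsection, $P$ and $T$ are as in
Proposition~\ref{prop:half}, and $Q$ is either $P$ or its complex conjugate
$\overline P$. In both cases $Q$ is proper and satisfies the conclusions of
Proposition~\ref{prop:circle}. The next lemma handles planes and reguli
together.

\begin{lemma}\label{lem:rigid}
Let $\mathcal A,\mathcal B\subset T\times Q$ each have more than $M$
elements. Suppose that $|p-x|=|q-y|$ for all $(p,q)\in\mathcal A$ and
$(x,y)\in\mathcal B$. Then $\mathcal A\cup\mathcal B$ lies on the graph of
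an isometry.
\end{lemma}

\begin{proof}
Since $Q$ is proper, the elements of $\mathcal A$ have distinct first
coordinates. By (P1), these are not collinear. The same holds for
$\mathcal B$.

Equip $\R^2\times\R^2$ with the nondegenerate bilinear form
$\langle(p,q),(x,y)\rangle=p\cdot x-q\cdot y$. The hypothesis says that
$\langle a-b,a-b\rangle=0$ for $a\in\mathcal A$ and $b\in\mathcal B$.
Expanding, we find that $\mathcal A-\mathcal A$ is orthogonal to
$\mathcal B-\mathcal B$. So the dimensions of the affine hulls of
$\mathcal A$ and $\mathcal B$ add up to at most four. Each hull projects
onto the first factor. Thus both have dimension two, and the hull of
$\mathcal A$ is the graph of an affine map $\phi$.

For $(x,y)\in\mathcal B$, the polynomial $z\mapsto|z-x|^2-|\phi(z)-y|^2$
has more than $M$ zeros in $T$. By (P2), it vanishes at $z=x$, so
$y=\phi(x)$. Therefore the hull of $\mathcal B$ is also the graph of
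$\phi$. The orthogonality now says that the linear part of $\phi$ preserves
the dot product.
\end{proof}

\begin{lemma}\label{lem:motions}
Let $h\le\omega=o(1)$. There are direct isometries $g_{pq}$, for
$(p,q)\in T\times Q$, such that $g_{pq}(p)=q$, and such that $g_{pq}(x)=y$
for all but $o(n^3)$ of the quadruples $(p,x,q,y)\in T^2\times Q^2$ with
\begin{equation}\label{eq:aligned}
 |p-x|=|q-y|,\qquad |py-qx|\le\omega.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Classes.} For each $\lceil1/\omega\rceil$-th root of unity $u$, define
the class
\[
 V_u=\{(p,q)\in T\times Q:|q-up|\le14\omega\}.
\]
Each pair lies in $O(1)$ classes, and $|V_u|=o(n^2)$ by
Proposition~\ref{prop:circle}(ii). Hence
\begin{equation}\label{eq:classes}
 \sum_u|V_u|=O(n^2),\qquad\sum_u|V_u|^{3/2}=o(n^3).
\end{equation}
For each $(p,q)$, choose a root $u=u(p,q)$ with $|q-up|\le6\omega$.
If~\eqref{eq:aligned} holds, then $V_u$ contains both $(p,q)$ and $(x,y)$,
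since $p(y-ux)=(py-qx)+x(q-up)$ and $|p|\ge1/2$.

Call $(p,q)$ and $(x,y)$ \emph{close} if $|p-x|\le\omega^{1/4}$. We claim:
\begin{itemize}
\item[$(*)$] If three elements of $V_u$ lie on the graph of an opposite
isometry, then two of them are close.
\end{itemize}
Suppose that no two of the elements $(p_i,q_i)$ are close. The area of a
triangle inscribed in $S^1$ is a quarter of the product of its sides. So
the points $p_i/|p_i|$ span a triangle of area at least $\omega^{3/4}/32$.
The signed areas of $p_1p_2p_3$ and $q_1q_2q_3$ differ from the signed area
of this triangle by $O(\omega)$. They therefore have the same nonzero sign,
which proves $(*)$.

By Proposition~\ref{prop:circle}(ii), we may enlarge $M=o(n)$ so that two
disks of radius $\omega^{1/4}$ never contain more than $M$ points of $T$
together. By $(*)$, an isometry whose graph contains more than $M$ elements
of $V_u$ is then direct.

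\emph{Lines.} Choose $\xi\in S^1$ so that the numbers $p-\xi\bar q$, for
$(p,q)\in T\times Q$, are distinct. Associate with $(p,q)$ the line
\[
 \bigl\{\bigl((1+it)p+(1-it)\xi\bar q,\ t\bigr):t\in\R\bigr\}
 \subset\C\times\R=\R^3.
\]
These lines have distinct directions. The lines of $(p,q)$ and $(x,y)$ meet
at height $t$ exactly when
\[
 p-x=-\frac{1-it}{1+it}\,\xi\,(\bar q-\bar y).
\]
The factor $-(1-it)/(1+it)$ runs through $S^1\setminus\{1\}$. By the choice
of $\xi$, the two lines thus meet if and only if $|p-x|=|q-y|$. The
definition also shows that the pairs whose lines pass through a given point
lie on the graph of an opposite isometry. From now on, we identify pairs
with their lines.

\emph{Counting.} Apply Lemma~\ref{lem:parts} to each class. Call a part
\emph{rigid} if it lies on the graph of a direct isometry. We show that,
summed over all classes $V_u$, only $o(n^3)$ ordered pairs of distinct
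intersecting lines of $V_u$ fail to lie in a common rigid part of $V_u$.
Each such pair is of one of three kinds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{The intersection point lies on at least three lines of $V_u$.}
By $(*)$, every triple of these lines contains a close pair. Averaging over
triples shows that at least a third of the pairs at this point are close.
There are only $o(n^3)$ close intersecting pairs altogether: we have $n^2$
choices of $(p,q)$ and $o(n)$ choices of $x$, and then properness
determines $y$. Each of them lies in $O(1)$ classes.

\item \emph{The intersection point lies on only two lines of $V_u$, and
they are not in a common part.} By Lemma~\ref{lem:parts}
and~\eqref{eq:classes}, there are $o(n^3)$ such pairs.

\item \emph{The two lines lie in a common part $\Pi$ that is not rigid.}
If $\Pi$ lies in a plane, put $\mathcal A=\mathcal B=\Pi$. Otherwise, let
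$\mathcal A$ and $\mathcal B$ be the lines of $\Pi$ in the two rulings of
its regulus. As no two lines are parallel, every line of $\mathcal A$ meets
every line of $\mathcal B$. If both sets had more than $M$ elements, then
Lemma~\ref{lem:rigid} and the choice of $M$ would make $\Pi$ rigid. So
$\Pi$ contains at most $2|\mathcal A||\mathcal B|\le2M|\Pi|$ intersecting
pairs. By~\eqref{eq:classes}, the total is $O(Mn^2)=o(n^3)$.
\end{enumerate}
If $(p,q)$ lies in a rigid part of $V_{u(p,q)}$, let $g_{pq}$ be a direct
isometry whose graph contains that part. Otherwise, take any direct
isometry sending $p$ to $q$. A quadruple that satisfies~\eqref{eq:aligned}
and has $g_{pq}(x)\ne y$ gives one of the $o(n^3)$ pairs just counted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Let $\mathcal E$ be the set of $(p,x,q,y)\in T^3\times P$ with
$|p-x|=|q-y|$. Given $p$ and $q$, all but at most $d_{\max}(P)$ points $x$
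admit such a $y$, and $y$ is unique. Hence $|\mathcal E|=(1-o(1))|T|^3$.

For any four points of $S^1$, we have the identity
\[
 (py-qx)(xy-qp)=pxqy\,\bigl(|p-x|^2-|q-y|^2\bigr).
\]
By Proposition~\ref{prop:circle}(i), the left side is therefore $O(h)$ on
$\mathcal E$. So there is $\omega$ with $h\le\omega=O(\sqrt h)$ such that
one of the two factors on the left always has modulus at most $\omega$.
Interchanging $p$ and $x$ preserves $\mathcal E$ and interchanges these
factors. Thus at least half of the elements of $\mathcal E$
satisfy~\eqref{eq:aligned}.

Lemma~\ref{lem:motions} with $Q=P$ gives direct isometries $g_{pq}$ such
that $g_{pq}(x)=y$ for all but $o(n^3)$ of these elements. Next,
\[
 (py-qx)\,\bar q\bar y=p\bar q\,|y|^2-x\bar y\,|q|^2,
\]
so \eqref{eq:aligned} implies $|x\bar y-\bar qp|\le5\omega$. Apply the
lemma again, with $Q=\overline P$ and $5\omega$ in place of $\omega$, to the
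quadruples $(x,p,\bar q,\bar y)$. Composing the resulting isometries with
complex conjugation gives opposite isometries $f_{xq}$ with $f_{xq}(x)=q$,
and with $f_{xq}(p)=y$ apart from $o(n^3)$ exceptions. Every remaining
element gives a good triple, and different elements give different triples.
\end{proof}

\subsection{Counting good triples}\label{sec:third}

\begin{proof}[Proof of Proposition~\ref{prop:third}]
We may assume that at least $|T|^3/3$ triples are good. We reduce to the
model case described in Section~\ref{sec:main}, and then count.

\emph{The set $T$ lies on a circle.} Fix $q\in T$ such that $(p,x,q)$ is
good for at least $|T|^2/3$ pairs $(p,x)$. By the Cauchy--Schwarz
inequality, there are $p_1\ne p_2$ such that both $(p_1,x,q)$ and
$(p_2,x,q)$ are good for at least $|T|/10$ points $x$. By (P1), more than
$M$ of these points lie off the line $p_1p_2$. For each such $x$, the
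opposite isometry $s_i=g_{p_iq}^{-1}f_{xq}$ interchanges $p_i$ and $x$.
It is therefore the reflection in the perpendicular bisector of $p_ix$.
Consequently,
\[
 g_{p_1q}^{-1}\,g_{p_2q}=s_1s_2^{-1}
\]
is a rotation whose only fixed point is the circumcenter of $p_1p_2x$. The
left side does not depend on $x$, so all these points $x$ lie on one
circle. By (P2), this circle contains $T$. After a similarity, we may
assume that $T\subset S^1$.

\emph{The isometries preserve this circle.} Fix $p\in T$. For $q\in T$, let
$C_q=g_{pq}(S^1)$, a circle of radius one through $q$, and put
$k_q=|P\cap C_q|$. At most $k_q$ points $x$ make $(p,x,q)$ good. A circle
other than $S^1$ equals $C_q$ for at most two points $q$, and two distinct
points lie on at most two circles of radius one. Hence
\[
 \sum_{q:\,C_q\ne S^1}k_q(k_q-1)\le4n^2,\qquad\text{and so}\qquad
 \sum_{q:\,C_q\ne S^1}k_q=O(n^{3/2})
\]
by the Cauchy--Schwarz inequality. If $C_q=S^1$, then $g_{pq}(z)=qz/p$.
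Summing over $p$, we see that all but $O(n^{5/2})$ good triples satisfy
$qx/p\in P$.

\emph{At most a third of the triples have $qx/p\in P$.} Discard the
$O(n^2)$ triples for which $p^2,x^2,q^2$ are not all distinct. For any
other triple, consider the three points
\[
 \frac{qx}{p},\qquad\frac{pq}{x},\qquad\frac{xp}{q}.
\]
The first two are $q(x/p)^{\pm1}$. They are distinct and equidistant from
$q$, so they cannot both lie in the proper set $P$. By symmetry, at most
one of the three points lies in $P$. Thus at most one of the three cyclic
shifts of $(p,x,q)$ has the stated property. It follows that there are at
most $|T|^3/3+O(n^{5/2})$ good triples.
\end{proof}

\section{An open question}\label{sec:question}

The assumption $d_{\max}(P)=o(n)$ was used twice. It made the classes $V_u$
small, through Proposition~\ref{prop:circle}, and it supplied the
proportion one half in Proposition~\ref{prop:half}. Neither step is
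available if one knows only that $E(P)\ge cn^3$ for a small constant $c>0$.

\textbf{Question.} Does every sequence of proper sets with $n\to\infty$
satisfy $E(P)=o(n^3)$?

Since $D(P)E(P)\ge n^2(n-1)^2$, a positive answer would prove the
conjecture of Erd\H{o}s.

\end{document}
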